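\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\YY}{\mathcal Y}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}

\title{{\sc Exact conditions on the nodes for pointwise polynomial
approximation with Hermite interpolation}\thanks{{\it AMS classification:}
41A05, 41A10, 41A25. {\it Keywords and phrases:} Hermite interpolation,
pointwise estimates, moduli of smoothness, divided differences, Beurling
density.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

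\begin{abstract}
We describe all systems of nodes, of any cardinality, on which polynomials of
degree $n$ can Hermite interpolate every $f\in C^r[-1,1]$ and still approximate
it at the rate $\rho_n^r(x)\w_k(f^{(r)},\rho_n(x))$, where
$\rho_n(x)=n^{-1}\sqrt{1-x^2}+n^{-2}$. It is necessary and sufficient that the
density of the nodes stay strictly below that of the $n$ Chebyshev nodes, and
that any $r+2$ consecutive nodes span at least a fixed multiple of $\rho_n$.
The density condition remains necessary for each class $W^rH_k^\w$. Under this
condition alone, we find the exact order of the best constant for the class,
and the exact order of the error at every point. In particular, the constant in
a theorem of Kopotun, Leviatan and Shevchuk is made independent of the number
of nodes, and the sharp threshold for the degree is found.
\end{abstract}

\section{Introduction and main results}

This paper is about the price of Hermite interpolation in pointwise polynomial
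approximation. A fixed set of interpolation conditions costs nothing once the
degree is large, and the error even improves near the nodes. How many
conditions can a polynomial of degree $n$ afford, where may the nodes lie, and
how large is the error at a given point? We answer these questions with
necessary and sufficient conditions and with two-sided estimates.

\subsection{Motivation}

Let $I:=[-1,1]$ and $C^r:=C^r(I)$, and let $\Pi_n$ be the space of algebraic
polynomials of degree $\le n$. We write $\|\cdot\|_J$ for the uniform norm and
$\w_k(f,t;J)$ for the $k$th modulus of smoothness on an interval $J$, and omit
$J$ if $J=I$. Throughout,
\begin{gather*}
k\in\N,\quad r\in\N_0,\quad m:=k+r,\quad n\ge\max\{1,m-1\},\\
\rho_n(x):=n^{-1}\sqrt{1-x^2}+n^{-2}.
\end{gather*}
By the theorem of Timan, Dzyadyk, Freud and Brudnyi (see \cite{DS}), every
$f\in C^r$ has an approximant $P\in\Pi_n$ with
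\begin{equation}\label{class}
|f(x)-P(x)|\le C\rho_n^r(x)\,\w_k(f^{(r)},\rho_n(x)),\quad x\in I,
\end{equation}
where $C=c(k,r)$.

A {\em node set} is a nonempty collection $Y=\{y_j\}_{j=0}^{s-1}\subset I$,
$y_0\le\dots\le y_{s-1}$, in which no point occurs more than $r+1$ times.
Cardinalities and subsets always take multiplicities into account. A function
{\em vanishes on} $Y$ if its derivatives of orders $0,\dots,\mu-1$ are zero at
each point that occurs $\mu$ times, and $P$ {\em interpolates} $f$ on $Y$ if
$f-P$ vanishes on $Y$. For $x\in I$, list the nodes as $z_0,z_1,\dots$ in order
of nondecreasing distance from $x$, and put
\[
d_j=d_j(x)=d_j(x;Y):=
\begin{cases}\min\{|x-z_j|,\rho_n(x)\},&0\le j<s,\\ \rho_n(x),&j\ge s.\end{cases}
\]
Our starting point is the following result of Kopotun, Leviatan and Shevchuk.
Their paper contains the history of such estimates, which goes back to
Teljakovski\u{\i} and Gopengauz; see also Trigub \cite{T}.

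\begin{theorem}[{\cite[Theorems 1.9--1.11, Lemma 3.1]{KLS}}]\label{old}
Suppose that $y_{j+r+1}-y_j\ge\lambda>0$ for $0\le j\le s-r-2$. If $f\in C^r$
and $n\ge N(k,r,s,\lambda)$, then some $P\in\Pi_n$ interpolates $f$ on $Y$ and
satisfies \eqref{class} with $C=c(k,r,s)$. Every such $P$ satisfies
\begin{equation}\label{oldest}
|f(x)-P(x)|\le c(k,r,s)\,d_0\cdots d_{r-1}\,
\w_k\big(f^{(r)},d_r^{1/k}\rho_n^{1-1/k}(x)\big),\quad x\in I .
\end{equation}
\end{theorem}

Both the constant and the threshold depend on $s$, so the theorem gives no
uniform estimate when the number of nodes grows with $n$. Also, the sharpness of
\eqref{oldest} proved in \cite{KLS} concerns a specially constructed function,
as $x$ tends to a node. It does not give the order of the error for a
prescribed smoothness class.

Growing systems of {\em simple} nodes have a long history in the uniform norm.
Following Bernstein and Erd\H os \cite{E}, Erd\H os, Kro\'o and Szabados
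\cite{EKS} described the systems of $s$ nodes, $s\in\N$, on which, for every
$\e>0$, polynomials of degree $(1+\e)s$ interpolate any continuous function with
an error of the order of best approximation. The angles of the nodes must be
$c/s$ apart, and their density on arcs that are long compared with $1/s$ must
asymptotically not exceed $s/\pi$. This is the polynomial counterpart of
Beurling's interpolation theorem \cite{B}. Other results on approximation with
interpolation at many nodes, including pointwise estimates, are in
\cite{V,XZ,APV}. We know of no characterization of this kind for the estimate
\eqref{class}, for multiple or coalescing nodes, or for individual smoothness
classes.

\subsection{Main results}

\begin{definition}
Let $0<\e<1$ and $B\in\N$. A node set $Y$ belongs to $\YY_n(\e,B)$ if
$s\le n+1$ and
\begin{equation}\label{dens}
\#(Y\cap[a,b])\le(1-\e)\frac n\pi\int_a^b\frac{dx}{\sqrt{1-x^2}}+B,
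\quad -1\le a\le b\le1 .
\end{equation}
\end{definition}

The first theorem replaces the hypotheses of Theorem~\ref{old} by necessary and
sufficient ones.

\begin{theorem}\label{main}
Let $Y_n$, $n\ge n_0\ge\max\{1,m-1\}$, be node sets. The following are
equivalent.
\begin{itemize}
\item[\rm(a)] There are $\e$, $B$ and $\lambda>0$ such that every $Y=Y_n$
belongs to $\YY_n(\e,B)$ and satisfies
\begin{equation}\label{sep}
y_{j+r+1}-y_j\ge\lambda\rho_n(y_j),\quad 0\le j\le s-r-2 .
\end{equation}
\item[\rm(b)] There is $C$ such that, for all $f\in C^r$ and $n\ge n_0$, some
$P\in\Pi_n$ interpolates $f$ on $Y_n$ and satisfies \eqref{class}.
\item[\rm(c)] For every $f\in C^r$ there are $P_n\in\Pi_n$, $n\ge n_0$,
interpolating $f$ on $Y_n$, with $\sup_n\|(f-P_n)\rho_n^{-r}\|<\infty$.
\end{itemize}
Moreover, for any single $n$ and any $Y\in\YY_n(\e,B)$ satisfying \eqref{sep},
the conclusion of {\rm(b)} holds with $C=c(k,r,\e,B,\lambda)$.
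\end{theorem}

Thus $(1-\e)n$ interpolation conditions can be imposed at no cost in the rate.
If (a) fails, then a single function violates even the much weaker estimate in
(c). In the setting of Theorem~\ref{old}, we get a constant independent of $s$
and $\lambda$ once $n\ge s-1$ and $n\ge\pi(r+1)/((1-\e)\lambda)$, and the factor
$\pi(r+1)$ is best possible (Corollary~\ref{fixed}).

For smoother functions, condition \eqref{sep} can be relaxed, and we now
dispense with it altogether. Let $\Phi^k$ be the set of positive nondecreasing
functions $\w$ on $(0,\infty)$ such that $t^{-k}\w(t)$ is nonincreasing;
positive constants are included. For $\w\in\Phi^k$, put $\phi(t):=t^r\w(t)$ and
\[
H^\w:=W^rH_k^\w:=\{f\in C^r:\ \w_k(f^{(r)},t)\le\w(t),\ t>0\}.
\]
The best constant for this class is
\[
C_n(Y,\w):=\sup_{f\in H^\w}\inf\Big\{\Big\|\frac{f-P}{\phi(\rho_n)}\Big\|:\
P\in\Pi_n\text{ interpolates $f$ on $Y$}\Big\},
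\]
where $\inf\emptyset:=\infty$. For $y\in Y$, with $\rho=\rho_n(y)$ and
$d_j=d_j(y;Y)$, define
\begin{equation}\label{gamma}
\gamma(y;Y):=\frac1{\w(\rho)}\int_{d_{r+1}/2}^{d_m}\frac{\w(u)}u
\prod_{j>r}\frac{\rho}{\max\{u,d_j\}}\,du ,
\end{equation}
and let $\Gamma_n(Y,\w):=\max_{y\in Y}\gamma(y;Y)$. Only the nodes within
distance $\rho$ of $y$ affect \eqref{gamma}. Estimating the integral directly
gives
\begin{equation}\label{gtriv}
\gamma(y;Y)\le2\prod_{j>r}\frac\rho{d_j},\qquad\text{and}\qquad
\gamma(y;Y)\ge\ln2\,\prod_{j>r}\frac\rho{d_j}\quad\text{if }\w\equiv1 .
\end{equation}

\begin{theorem}\label{exact}
If $\w\in\Phi^k$ and $Y\in\YY_n(\e,B)$, then
\[
c^{-1}\Gamma_n(Y,\w)\le C_n(Y,\w)\le c\,\Gamma_n(Y,\w),\qquad c=c(k,r,\e,B).
\]
\end{theorem}

No amount of smoothness in this scale makes the density condition dispensable.

\begin{theorem}[negative theorem]\label{neg}
For every $K>0$ there are $\e$ and $B$, depending only on $k$, $r$ and $K$, such
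that $Y\in\YY_n(\e,B)$ whenever $C_n(Y,\w)\le K$ for some $\w\in\Phi^k$.
\end{theorem}

Hence, for each class, the constants $C_n(Y_n,\w)$ are bounded if and only if
$Y_n\in\YY_n(\e,B)$ with fixed $\e,B$ and the numbers $\Gamma_n(Y_n,\w)$ are
bounded.

The same quantity governs the error at a point $x$, once $x$ is treated as an
additional node. For $x\in I\setminus Y$, let $Y_x$ consist of the nodes with
$|x-y|\le\rho_n(x)$, and put
\[
\EE_n(x):=\phi(\rho_n(x))\min_{S\subset Y_x}\Gamma_n(S\cup\{x\},\w)
\prod_{y\in S}\frac{|x-y|}{\rho_n(x)},
\]
the empty set $S$ being allowed.

\begin{theorem}\label{point}
Let $\w\in\Phi^k$, let $Y$ be any node set, $x\in I\setminus Y$ and $q:=\#Y_x$.
\begin{itemize}
\item[\rm(i)] If $f\in H^\w$, $A\ge1$, and $P\in\Pi_n$ interpolates $f$ on $Y$
and satisfies $|f-P|\le A\phi(\rho_n)$ on $I$, then
$|f(x)-P(x)|\le c(k,r,q)A\,\EE_n(x)$.
\item[\rm(ii)] There is $f\in H^\w$ for which $P\equiv0$ satisfies the
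assumptions of {\rm(i)} with $A=1$, and $|f(x)|\ge c(k,r,q)\,\EE_n(x)$.
\end{itemize}
\end{theorem}

If $Y\in\YY_n(\e,B)$, then $q\le B+7$ for all $x$. For separated nodes the
minimum can be evaluated. Put $\Omega(0,\rho):=0$ and, for $0<t\le\rho$,
\[
\Omega(t,\rho):=\w(t)\ \text{ if }k=1,\qquad
\Omega(t,\rho):=t\int_{t/2}^{\rho}\frac{\w(u)}{u^2}\,du\ \text{ if }k\ge2 .
\]

\begin{theorem}\label{expl}
If $f$ and $P$ are as in Theorem~\ref{point}{\rm(i)}, then, for $0\le\nu\le r$
and $x\in I$,
\begin{equation}\label{simul}
|f^{(\nu)}(x)-P^{(\nu)}(x)|\le c(k,r)A\,d_\nu\cdots d_{r-1}\,\Omega(d_r,\rho_n(x)).
\end{equation}
If $x\notin Y$ and $d_{r+1}(x)\ge\lambda\rho_n(x)$, then
$\EE_n(x)\sim d_0\cdots d_{r-1}\Omega(d_r,\rho_n(x))$, with constants depending
only on $k$, $r$, $q$ and $\lambda$.
\end{theorem}

The integral $\Omega$ comes from Marchaud's inequality. It occurs in
\cite[Theorem 5.3]{KLS19} and in \cite[Section 3]{KLS}, where it is estimated by
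$c\,\w(t^{1/k}\rho^{1-1/k})$ to obtain \eqref{oldest}. So \eqref{simul} contains
\eqref{oldest}. The new part of Theorem~\ref{expl} is that $\Omega$ is the exact
order for every $\w$ and at every such point.

We do not determine how the constant in Theorem~\ref{exact} depends on $\e$ and
$B$, and the parameters in Theorem~\ref{neg} are obtained by compactness.

Section~\ref{aux} contains two-sided estimates of divided differences.
Theorem~\ref{exact} is proved in Section~\ref{secexact}, and
Theorems~\ref{point} and \ref{expl} in Section~\ref{secpoint}. In
Section~\ref{secneg} we prove Theorem~\ref{neg} and deduce Theorem~\ref{main}.
Section~\ref{secapp} gives applications. Positive constants $c$ may change from
one occurrence to the next. They depend only on $k$, $r$ and the parameters
indicated in the statement being proved, and never on $n$ or $\w$.

\section{Auxiliary statements}\label{aux}

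\subsection{Local estimates}

For $x=\cos\theta$ and $y=\cos\tau$, $\theta,\tau\in[0,\pi]$, put
\[
\Delta=\Delta(x,y):=n|\theta-\tau|,\qquad J(y):=I\cap[y-\rho_n(y),y+\rho_n(y)].
\]
We have $|\sin\theta-\sin\tau|\le\Delta/n$,
$|x-y|=2\sin\frac{\theta+\tau}2\sin\frac{|\theta-\tau|}2$, and
$\sin\frac{\theta+\tau}2\ge\max\{\frac12\sin\tau,\sin\frac{|\theta-\tau|}2\}$.
Therefore
\begin{equation}\label{metric}
\frac{\rho_n(x)}{\rho_n(y)}\le1+\Delta,\qquad
\frac{\Delta\min\{1,\Delta\}}{\pi^2}\le\frac{|x-y|}{\rho_n(y)}\le\Delta(1+\Delta).
\end{equation}
In particular, if $x\in J(y)$, then $\Delta\le\pi^2$ and
$1/11\le\rho_n(x)/\rho_n(y)\le11$. So $J(y)$ contains at most $B+7$ nodes of any
$Y\in\YY_n(\e,B)$. It also follows that, for $\ell\in\N$ and $0<\lambda\le1$,
\begin{equation}\label{sepd}
y_{j+\ell}-y_j\ge\lambda\rho_n(y_j)\ \text{ for all }j\quad\Longrightarrow\quad
d_\ell(x)\ge\lambda\rho_n(x)/22,\ \ x\in I .
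\end{equation}
In the other direction, $y_{j+\ell}-y_j\ge d_\ell(y_j)$. Note that
$\rho_n(y)\le|J(y)|\le2\rho_n(y)$.

The inequalities of Whitney, Marchaud and Markov and the standard properties of
divided differences $[T;g]$ with knots $T$ can be found in \cite{DL}. We also
need the following classical result.

\begin{lemma}[Dzyadyk--Lebed'--Brudnyi; see {\cite[Lemma 2.3]{KLS}}]\label{dlb}
If $\widetilde\phi\in\Phi^m$, $P\in\Pi_n$ and $|P|\le\widetilde\phi(\rho_n)$ on
$I$, then $|P^{(\nu)}|\le c(m,\nu)\rho_n^{-\nu}\widetilde\phi(\rho_n)$ on $I$.
\end{lemma}

Given $x_0\in I$, with $\rho=\rho_n(x_0)$ and $J=J(x_0)$, we say that
$g\in C^r(J)$ is {\em $M$-regular at $x_0$} if
\begin{equation}\label{reg}
\|g^{(\nu)}\|_J\le M\rho^{r-\nu}\w(\rho),\ \ 0\le\nu\le r,\qquad
\w_k(g^{(r)},t;J)\le M\w(t),\ \ t>0 .
\end{equation}

\begin{lemma}\label{regular}
Let $f\in H^\w$. There is $Q\in\Pi_n$ with $|f-Q|\le c\phi(\rho_n)$. If
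$P\in\Pi_n$ and $|f-P|\le A\phi(\rho_n)$ on $I$, $A\ge1$, then $f-P$ is
$cA$-regular at every $x_0\in I$.
\end{lemma}

\begin{proof}
We argue as in \cite[Section 2.2]{KLS}. By \cite[Theorem 7.3.3]{DS}, there is
$Q\in\Pi_n$ with $|f^{(\nu)}-Q^{(\nu)}|\le c\rho_n^{r-\nu}\w(\rho_n)$,
$0\le\nu\le r$, and $|Q^{(m)}|\le c\rho_n^{-k}\w(\rho_n)$. Lemma~\ref{dlb},
applied to $P-Q$, gives the same estimates for $P$ with $cA$ in place of $c$.
This proves the first part of \eqref{reg}, and the second part for $t\ge\rho$.
For $t<\rho$, use
$\w_k(P^{(r)},t;J)\le t^k\|P^{(m)}\|_J\le cA(t/\rho)^k\w(\rho)\le cA\w(t)$.
\end{proof}

\subsection{Upper estimate of divided differences}

For $q\ge m$ and $h=(h_{r+1},\dots,h_q)$, $0<h_{r+1}\le\dots\le h_q$, let
\[
\II(h):=\int_{h_{r+1}/2}^{h_m}\frac{\w(u)}u\prod_{j=r+1}^q\frac1{\max\{u,h_j\}}\,du .
\]
Integrating over $[h_m/2,h_m]$ only, we get
\begin{equation}\label{Ilow}
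\II(h)\ge c(k)\,\w(h_m)h_m^{-k}\prod_{j=m+1}^qh_j^{-1}.
\end{equation}
If $h'$ is another such sequence and $C\ge1$, then
\begin{equation}\label{Imon}
h'_j\le Ch_j\ \text{ for all }j\quad\Longrightarrow\quad
\II(h)\le c(k,q,C)\,\II(h').
\end{equation}
Indeed, $\II(Ch)\ge C^{r-q}\II(h)$, so we may assume that $C=1$. The part of
$\II(h)$ with $u\le h_m'$ is at most $\II(h')$. For $h'_m\le u\le h_m$, the
integrand is at most
\[
\frac{\w(u)}{u^kh_m}\prod_{j>m}\frac1{h_j}\le
\frac{\w(h'_m)}{(h'_m)^kh_m}\prod_{j>m}\frac1{h'_j},
\]
and \eqref{Ilow} applies.

Let $\gamma_q(y;Y):=\rho^{q-r}\II(d_{r+1},\dots,d_q)/\w(\rho)$ be the quantity
\eqref{gamma} with the product stopped at $j=q$. By \eqref{Ilow},
\begin{equation}\label{glow}
\gamma(y;Y)\ge\gamma_q(y;Y)\ge c(k)\prod_{j=m+1}^q\frac\rho{d_j}\ge c(k),
\end{equation}
and $\gamma=\gamma_q$ if $d_{q+1}=\rho$.

The next lemma is a version of Shevchuk's estimate of divided differences (see
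\cite[Theorem 2.2]{KLS19} and the history there). We need it for all orders and
in terms of $\Gamma_n$, so we give a proof.

\begin{lemma}\label{upper}
Let $g$ be $1$-regular at $x_0$, $\rho=\rho_n(x_0)$, and let
$T\subset Y\cap J(x_0)$ consist of $p+1$ nodes. Then
\[
\rho^p|[T;g]|\le c(k,r,p)\,\phi(\rho)\,\Gamma_n(Y,\w).
\]
\end{lemma}

\begin{proof}
Put $J=J(x_0)$. If $p\le r$, use $|[T;g]|\le\|g^{(p)}\|_J$ and \eqref{glow}. Let
$p>r$. For an interval $E\subset J$, Whitney's inequality gives
$P_E\in\Pi_{m-1}$ with $\|g^{(r)}-P_E^{(r)}\|_E\le c\w(|E|)$. If
$E\subset E'\subset J$ and $\ell>r$, then
\begin{equation}\label{tele}
\|(P_E-P_{E'})^{(\ell)}\|_E\le c\int_{|E|/2}^{|E'|}\w(u)u^{r-\ell-1}\,du .
\end{equation}
To see this, take $E=E_0\subset\dots\subset E_N=E'$ with $|E_i|=2^i|E|$ for
$i<N$ and $|E_N|\le2|E_{N-1}|$, and add the estimates
$\|(P_{E_i}-P_{E_{i+1}})^{(\ell)}\|_{E_i}\le c|E_i|^{r-\ell}\w(|E_i|)$, which
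follow from Markov's inequality.

A {\em block} of order $\ell>r$ is a set $\beta$ of $\ell+1$ consecutive nodes
of $T$. We write $P_\beta$ for the polynomial assigned to its convex hull. A
{\em chain} for $\beta$ is a sequence of blocks
$\beta_{r+1}\subset\dots\subset\beta_\ell=\beta$, where $\beta_j$ has order $j$.
Denote the diameter of $\beta_j$ by $h_j$. We claim that, for some chain,
\begin{equation}\label{chain}
|[\beta;g-P_\beta]|\le c\int_{h_{r+1}/2}^{h_{\min\{\ell,m\}}}\frac{\w(u)}u
\prod_{j=r+1}^\ell\frac1{\max\{u,h_j\}}\,du .
\end{equation}
For $\ell=r+1$, the left side is at most $c\w(h_{r+1})/h_{r+1}$, and
\eqref{chain} holds. For $\ell>r+1$, the recurrence for divided differences
gives a block $\beta'\subset\beta$ of order $\ell-1$ with
\[
|[\beta;g-P_\beta]|\le\frac2{h_\ell}
\big(|[\beta';g-P_{\beta'}]|+|[\beta';P_{\beta'}-P_\beta]|\big).
\]
The first term is covered by the induction hypothesis, and we extend the chain
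for $\beta'$ by $\beta$. The second term is zero if $\ell>m$. Otherwise, by
\eqref{tele}, it is at most
$c\int_{h_{\ell-1}/2}^{h_\ell}\w(u)u^{r-\ell}du$, and in this integral
$\max\{u,h_j\}\le2u$ for $j<\ell$. This proves \eqref{chain}.

Apply \eqref{chain} to $\beta=T$. Put $q:=\max\{p,m\}$, and $h_j:=2\rho$ for
$p<j\le q$. If $p\ge m$, then $[T;P_T]=0$. If $p<m$, then \eqref{tele} and the
estimate $\|P_J^{(p)}\|_J\le c\rho^{r-p}\w(\rho)$ give
\[
|[T;P_T]|\le c\int_{h_p/2}^{2\rho}\w(u)u^{r-p-1}\,du .
\]
In both cases $|[T;g]|\le c\rho^{q-p}\II(h)$. Take $y\in\beta_{r+1}$. Then
$d_j(y;Y)\le h_j$ for $r<j\le p$, and $d_j(y;Y)\le11\rho$ for all $j$. By
\eqref{Imon}, $\rho^p|[T;g]|\le c\phi(\rho)\gamma_q(y;Y)$.
\end{proof}

\subsection{Extremal functions}

Fix $\psi\in C^\infty(\R)$ with $0\le\psi\le1$, $\psi=1$ on $[-1/2,1/2]$, and
$\psi=0$ outside $(-1,1)$. For $x_0\in I$ and $\rho=\rho_n(x_0)$, let $\TT(x_0)$
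be the set of functions $f$ which, for every $t>0$, can be written as
$f=f_1+f_2$, where $f_1,f_2\in C^\infty(\R)$ vanish outside
$[x_0-12\rho,x_0+12\rho]$ and
\[
\|f_1^{(r)}\|_\R\le\w(t),\qquad\|f_2^{(m)}\|_\R\le t^{-k}\w(t).
\]
This set is convex and symmetric. Because of the condition on the supports,
$\|f_1^{(\nu)}\|_\R\le c\rho^{r-\nu}\w(t)$ for $\nu\le r$, and
$\|f_2^{(\nu)}\|_\R\le c\rho^{m-\nu}t^{-k}\w(t)$ for $\nu\le m$. Hence every
$f\in\TT(x_0)$ has the following properties:
\begin{equation}\label{test}
\begin{gathered}
f\in(2^k+1)H^\w,\qquad\|f\|_\R\le c\phi(\rho),\qquad
f\text{ is $c$-regular at }x_0,\\
f\cdot\psi((\cdot-x_0)/\rho)\in c\,\TT(x_0).
\end{gathered}
\end{equation}
Below, $T\setminus\{y\}$ is $T$ with one copy of $y$ removed.

\begin{lemma}\label{lower}
Let $T\subset J(x_0)$ be a node set with $p+1$ nodes, $\rho=\rho_n(x_0)$, and
$y\in T$. There is $f\in\TT(x_0)$ that vanishes on $T\setminus\{y\}$ and
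satisfies
\[
\rho^p|[T;f]|\ge c(k,r,p)\,\phi(\rho)\,\gamma(y;T).
\]
\end{lemma}

\begin{proof}
List $T$ as $z_0=y,z_1,\dots,z_p$ in order of distance from $y$, and let
$d_j=d_j(y;T)$. Then $d_j\le|z_j-y|\le22d_j$ for $j\le p$. Put
\[
G(u):=\phi(u)\prod_{j=1}^p\frac1{\max\{u,d_j\}} .
\]
Since $\max\{u,d_j\}\le2u$ for $j\le r$ and $u\ge d_{r+1}/2$, we have
\[
\rho^{-p}\phi(\rho)\gamma(y;T)\le c\int_{d_{r+1}/2}^{d_m}G(u)\,\frac{du}u .
\]
The last integral is at most $c$ times the largest of the numbers
\[
G(d_\ell),\ \ r<\ell\le m,\qquad\text{and}\qquad
\int_{2d_\ell}^{d_{\ell+1}}G(u)\frac{du}u,\ \ r<\ell<m,\ 2d_\ell<d_{\ell+1}.
\]
For each of them we construct $f\in c\,\TT(x_0)$, vanishing on
$T\setminus\{y\}$, with $|[T;f]|$ at least $c$ times that number. Let
$w_i(x):=\prod_{j=1}^i(x-z_j)$. If $v$ is smooth, and for $i<j\le p$ we have
$z_j\ne y$ and $v$ has a zero of infinite order at $z_j$, then $w_iv$ vanishes
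on $T\setminus\{y\}$ and
\begin{equation}\label{prod}
[T;w_iv]=[y,z_{i+1},\dots,z_p;v]=v(y)\prod_{j=i+1}^p(y-z_j)^{-1}.
\end{equation}
The functions below vanish for $|x-y|\ge\rho_n(y)$, and so for
$|x-x_0|\ge12\rho$.

\smallskip\noindent{\bf Case (i): $G(d_\ell)$.}
Put $h:=d_\ell$, let $i$ be the number of $j\in\{1,\dots,p\}$ with $d_j<h$, and
let
\[
f(x):=\phi(h)h^{-i}w_i(x)\psi((x-y)/h).
\]
By \eqref{prod}, $|[T;f]|\ge cG(h)$. Also $\|f^{(r)}\|_\R\le c\w(h)$ and
$\|f^{(m)}\|_\R\le ch^{-k}\w(h)$. Taking $f_1=f$ for $t\ge h$ and $f_2=f$ for
$t<h$, we see that $f\in c\,\TT(x_0)$.

\smallskip\noindent{\bf Case (ii): the integral.}
Here $\ell\le p$, and $|z_j-y|\le d_\ell$ for $j\le\ell$. For
$2d_\ell\le a<b\le d_{\ell+1}$, put
\[
f_{a,b}:=\int_a^b\w(u)u^{r-\ell-1}g_u\,du,\qquad g_u(x):=w_\ell(x)\psi((x-y)/u),
\]
and let $f:=f_{2d_\ell,d_{\ell+1}}$. By \eqref{prod},
$|[T;f]|\ge c\int_{2d_\ell}^{d_{\ell+1}}G(u)u^{-1}du$.

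Fix $x$, let $\xi:=\max\{|x-y|,a\}$, and let $u\ge a$ and $\nu\le m$. Then
$g_u^{(\nu)}(x)=0$ if $u<\xi$, and $|g_u^{(\nu)}(x)|\le c\xi^{\ell-\nu}$ if
$u\ge\xi$. If $u>2\xi$, then $g_u=w_\ell$ near $x$, so that $g_u^{(m)}(x)=0$. As
$r<\ell<m$, we obtain
\begin{align*}
|f_{a,b}^{(r)}(x)|&\le c\,\xi^{\ell-r}\w(b)\int_\xi^\infty u^{r-\ell-1}du\le c\,\w(b),\\
|f_{a,b}^{(m)}(x)|&\le c\,\xi^{\ell-m}\int_\xi^{2\xi}\w(u)u^{r-\ell-1}du\le c\,a^{-k}\w(a).
\end{align*}
Given $t$, let $f_1$ and $f_2$ be the parts of the integral defining $f$ with
$u<t$ and $u\ge t$, respectively. This shows that $f\in c\,\TT(x_0)$.
\end{proof}

\section{Proof of Theorem~\ref{exact}}\label{secexact}

\subsection{Polynomials concentrated on a cluster}

Let $Y\in\YY_n(\e,B)$. By \eqref{dens}, an interval of $\Delta$-length $\le1$
contains at most $B$ nodes. Put $\delta:=1/(2B)$, and cut $Y$ between $y_j$ and
$y_{j+1}$ whenever $\Delta(y_j,y_{j+1})\ge\delta$. We call the resulting parts
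{\em clusters}. A cluster has at most $B$ nodes and $\Delta$-diameter less than
$1/2$. By \eqref{metric}, it lies in $J(x_0)$ for each of its nodes $x_0$.

The plan of the next proof is to complete $Y$ to a regularly distributed set and
to spend the remaining degree on a decaying factor. This plan is classical for
simple separated nodes, cf.\ \cite{B,EKS}. Divided differences on clusters are
familiar from the theory of exponential bases, see \cite{AI}.

\begin{lemma}\label{peak}
Let $M\in\N$, $N:=34B+M$ and $n\ge2N/\e$. Let $X$ be a cluster, $E$ its convex
hull, and $x_0\in X$. There is $U\in\Pi_{n-B}$ that vanishes on $Y\setminus X$
and satisfies
\[
|U|\ge c^{-1}\ \text{on }E,\qquad|U(x)|\le c\,(1+\Delta(x,x_0))^{-M},\ \ x\in I,
\]
where $c=c(\e,B,M)$.
\end{lemma}

\begin{proof}
Let $\sigma:=(1-\e)n/\pi$, and let $\nu_Y(\theta)$ be the number of nodes with
$\arccos y\le\theta$. The function
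\[
a(\theta):=\max\Big\{0,\ \sup_{0\le\tau\le\theta}(\sigma\tau-\nu_Y(\tau))\Big\},
\quad0\le\theta\le\pi,
\]
is continuous and nondecreasing, and $a(0)=0$. Add to $Y$ the point $\cos\theta$
for each jump $\theta$ of $\lfloor a\rfloor$. The resulting collection $Z$ has
the counting function $\nu_Z=\nu_Y+\lfloor a\rfloor\ge\sigma\theta-1$. By
\eqref{dens}, $\nu_Y(\theta)\le\sigma\theta+B$ and
$\nu_Y(\theta)-\nu_Y(\tau)+\sigma\tau\le\sigma\theta+B$ for $\tau\le\theta$.
Hence
\begin{equation}\label{disc}
|\nu_Z(\theta)-\sigma\theta|\le B,\quad0\le\theta\le\pi .
\end{equation}
In particular, $\#Z\le(1-\e)n+B$, and an interval of $\Delta$-length $\le1$
contains at most $2B$ points of $Z$.

For $|\zeta|<1$, put
\[
W(\zeta):=\prod_{\cos\tau\in Z}(e^{i\tau}-\zeta)(e^{-i\tau}-\zeta),\qquad
\kappa(t):=\frac1{e^{it}-\zeta}+\frac1{e^{-it}-\zeta}.
\]
Then $W'/W=-\sum_{\cos\tau\in Z}\kappa(\tau)$ and $\int_0^\pi\kappa(t)dt=0$.
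Integration by parts and \eqref{disc} give
\[
\Big|\frac{W'(\zeta)}{W(\zeta)}\Big|
=\Big|\int_0^\pi\kappa'(t)\Big(\nu_Z(t)-\frac{t\,\#Z}\pi\Big)dt\Big|
\le2B\int_{-\pi}^\pi\frac{dt}{|e^{it}-\zeta|^2}\le\frac{4\pi B}{1-|\zeta|}.
\]
Let $\varrho:=1-1/n$, $x=\cos\theta$, $x'=\cos\theta'$ and
$\Delta=\Delta(x,x')$. Integrate $W'/W$ from $\varrho e^{i\theta'}$ along a
radius to the circle $1-|\zeta|=\min\{1,(1+\Delta)/n\}$, then along this circle,
and then along a radius to $\varrho e^{i\theta}$. We get
\begin{equation}\label{W}
|W(\varrho e^{i\theta})|\le e^{4\pi B}(1+\Delta)^{8\pi B}|W(\varrho e^{i\theta'})| .
\end{equation}

For $z=\cos\tau$, put
$p_z(x):=|e^{i\tau}-\varrho e^{i\theta}|\,|e^{-i\tau}-\varrho e^{i\theta}|$. Both
factors are at least $1/n$, and so $p_z(x')\le(1+\Delta)^2p_z(x)$. Let $Z_0$
consist of the points of $Z$ whose $\Delta$-distance from $E$ is less than
$\delta$. Then $\#Z_0\le4B$ and $Y\setminus X\subset Z\setminus Z_0$. Put
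\[
V(x):=\prod_{z\in Z\setminus Z_0}p_z(x),\qquad
G(x):=\prod_{z\in Z\setminus Z_0}2\varrho(x-z).
\]
By \eqref{W},
\begin{equation}\label{V}
V(x)\le c\,(1+\Delta(x,x'))^{34B}V(x'),\quad x,x'\in I .
\end{equation}
Next,
$|e^{\pm i\tau}-\varrho e^{i\theta}|^2=n^{-2}+\varrho|e^{\pm i\tau}-e^{i\theta}|^2$.
The two numbers $|e^{\pm i\tau}-e^{i\theta}|$ have product $2|x-z|$, and each is
at least $2\Delta(x,z)/(\pi n)$. Therefore
\[
1\le\frac{p_z(x)}{2\varrho|x-z|}\le1+\frac5{\Delta^2(x,z)},\quad x\ne z .
\]
For $x\in E$, we have $\sum_{z\in Z\setminus Z_0}\Delta^{-2}(x,z)\le c$. Thus
$|G|\le V$ on $I$, and $V\le c|G|$ on $E$.

Finally, let $L:=\lfloor\e n/(2N)\rfloor\ge\e n/(4N)$, $x_0=\cos\theta_0$, and
\[
F(t):=\Big(\frac{\sin(Lt/2)}{L\sin(t/2)}\Big)^{2N},\qquad
S(\cos\theta):=F(\theta-\theta_0)+F(\theta+\theta_0).
\]
Then $S$ is an algebraic polynomial of degree $\le\e n/2$,
$S\ge(2/\pi)^{2N}$ on $E$, and $0\le S(x)\le c(1+\Delta(x,x_0))^{-2N}$ on $I$.
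The polynomial $U:=GS/V(x_0)$ has degree at most $(1-\e/2)n+B\le n-B$, and it
satisfies the required estimates by \eqref{V}.
\end{proof}

\subsection{The upper estimate}

\begin{lemma}\label{interp}
Let $Y\in\YY_n(\e,B)$ and $g\in C^r$. Suppose that
\[
|[T;g]|\le\rho_n^{-p}(y)\,\phi(\rho_n(y))
\]
whenever $y\in Y$ and $T\subset Y\cap J(y)$ has $p+1$ nodes. Then some
$R\in\Pi_n$ interpolates $g$ on $Y$ and satisfies
$|R|\le c(k,r,\e,B)\phi(\rho_n)$ on $I$.
\end{lemma}

\begin{proof}
Put $M:=2B+m+2$ and $n_1:=2(34B+M)/\e$.

Suppose first that $n\ge n_1$. For each cluster $X_i$, choose $x_i\in X_i$, put
$\rho_i:=\rho_n(x_i)$, and take $U_i$ from Lemma~\ref{peak}. Let
$L_i\in\Pi_{B-1}$ be the Hermite polynomial of least degree that interpolates
$g/U_i$ on $X_i$. Then $R:=\sum_iU_iL_i\in\Pi_n$ interpolates $g$ on $Y$.

By Lemma~\ref{dlb} with a constant majorant, $|U_i^{(\nu)}|\le c\rho_n^{-\nu}$
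for $\nu\le B$. Hence $|(1/U_i)^{(\nu)}|\le c\rho_i^{-\nu}$ on the convex hull
of $X_i$. The Leibniz rule gives $|[T;g/U_i]|\le c\rho_i^{-p}\phi(\rho_i)$ for
every $T\subset X_i$ with $p+1$ nodes. By Newton's formula and \eqref{metric},
\[
|L_i(x)|\le c\phi(\rho_i)\big(1+|x-x_i|/\rho_i\big)^B
\le c\phi(\rho_n(x))(1+\Delta(x,x_i))^{2B+m}.
\]
Therefore
$|R(x)|\le c\phi(\rho_n(x))\sum_i(1+\Delta(x,x_i))^{-2}\le c\phi(\rho_n(x))$.

If $n<n_1$, then $s\le n+1\le c$ and $n_1^{-2}\le\rho_n\le2$. A set of
consecutive nodes either lies in $J(y)$, where $y$ is its first node, or has
diameter greater than $n_1^{-2}$. By induction on the order, all divided
differences of $g$ on consecutive nodes are bounded by $c\phi(1)$. Newton's
formula shows that the Hermite polynomial $R\in\Pi_{s-1}$ of $g$ satisfies
$|R|\le c\phi(1)\le c\phi(\rho_n)$.
\end{proof}

Now let $f\in H^\w$, take $Q$ from Lemma~\ref{regular}, and put $g:=f-Q$. Each
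$J(y)$ contains at most $B+7$ nodes. So, by Lemmas~\ref{regular} and
\ref{upper}, the function $g/(c\Gamma_n(Y,\w))$ satisfies the assumption of
Lemma~\ref{interp}. Hence some $R\in\Pi_n$ interpolates $g$ on $Y$ with
$|R|\le c\Gamma_n(Y,\w)\phi(\rho_n)$. The polynomial $Q+R$ interpolates $f$, and
the upper estimate in Theorem~\ref{exact} follows in view of \eqref{glow}.

\subsection{The lower estimate}

The following lemma needs no density assumption. With $q=m+B+7$, it gives the
lower estimate in Theorem~\ref{exact}.

\begin{lemma}\label{Clow}
For any node set $Y$, any $y\in Y$ and $q\ge m$, we have
$C_n(Y,\w)\ge c(k,r,q)\gamma_q(y;Y)$.
\end{lemma}

\begin{proof}
We may assume that $K:=C_n(Y,\w)<\infty$. The function
$c\phi(1/n)\cos(\pi(n+1)x)$ is in $H^\w$ for small $c$, and it has $2n+3$ points
of alternation. Its distance from $\Pi_n$ therefore equals its norm. Since
$\rho_n\le2/n$, it follows that $K\ge c$.

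Put $\rho=\rho_n(y)$. Let $T$ consist of the $p+1$ nodes nearest to $y$, where
$p+1:=\min\{q+1,\#(Y\cap J(y))\}$. Then $\gamma(y;T)=\gamma_q(y;Y)$. Take $f$
from Lemma~\ref{lower} with $x_0=y$. By \eqref{test}, some $P\in\Pi_n$
interpolates $f$ on $Y$ and satisfies $|f-P|\le cK\phi(\rho_n)$. Hence
$|P|\le cK(\phi(\rho)+\phi(\rho_n))$. Lemma~\ref{dlb} with
$\widetilde\phi(t)=\phi(\rho)+\phi(t)$ yields
\[
c\phi(\rho)\gamma_q(y;Y)\le\rho^p|[T;f]|=\rho^p|[T;P]|
\le\rho^p\|P^{(p)}\|_{J(y)}\le cK\phi(\rho).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{point} and \ref{expl}}\label{secpoint}

In this section $\rho:=\rho_n(x)$ and $J:=J(x)$. If $x\notin Y$, $S\subset Y$
and $g$ vanishes on $S$, then
\begin{equation}\label{newton}
g(x)=[S\cup\{x\};g]\prod_{y\in S}(x-y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{point}]
For (i), apply \eqref{newton} to $g=f-P$, and use Lemma~\ref{regular} and
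Lemma~\ref{upper} with $S\cup\{x\}$ in the roles of both $T$ and $Y$.

Part (ii) rests on a finite version of Shevchuk's description of the traces of
$W^rH_k^\w$ (see \cite[Section 1]{KLS19}), which we prove directly. Put
$T_0:=Y_x\cup\{x\}$ and
\[
h(t):=\EE_n(x)\prod_{y\in Y_x}\frac{t-y}{x-y}.
\]
If $T\subset T_0$ has $p+1$ nodes, then
\begin{equation}\label{data}
\rho^p|[T;h]|\le\phi(\rho)\Gamma_n(T,\w).
\end{equation}
Indeed, the left side is zero if $x\notin T$. If $x\in T$, then \eqref{data}
follows from \eqref{newton} and the definition of $\EE_n(x)$.

We show by induction on $\#T$ that, for each $T\subset T_0$, some
$g_T\in c\,\TT(x)$ interpolates $h$ on $T$. Put $g_\emptyset:=0$. For
$T\ne\emptyset$, choose $y\in T$ with $\gamma(y;T)=\Gamma_n(T,\w)$, let $f_T$ be
given by Lemma~\ref{lower}, and put
\[
g_T:=g_{T\setminus\{y\}}+\alpha f_T,\qquad
\alpha:=\frac{[T;h-g_{T\setminus\{y\}}]}{[T;f_T]} .
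\]
Then $g_T-h$ vanishes on $T\setminus\{y\}$ and $[T;g_T-h]=0$, so $g_T-h$
vanishes on $T$. By \eqref{data}, \eqref{test} and Lemmas~\ref{upper} and
\ref{lower}, $|\alpha|\le c$. This completes the induction.

The function $f:=c\,g_{T_0}\,\psi((\cdot-x)/\rho)$ vanishes on $Y$ and outside
$J$ in $I$, and $f(x)=c\EE_n(x)$. If $c$ is small enough, \eqref{test} shows that
$f\in H^\w$ and $|f|\le\phi(\rho_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expl}]
Let $g:=f-P$ and $E_\nu:=I\cap[x-d_\nu,x+d_\nu]$. We prove by downward induction
on $\nu$ that $\|g^{(\nu)}\|_{E_\nu}$ is bounded by the right side of
\eqref{simul}. If $d_\nu=\rho$, this follows from Lemma~\ref{regular}, because
$\Omega(\rho,\rho)\ge c\w(\rho)$. If $d_\nu<\rho$, then $E_\nu$ contains $\nu+1$
nodes, and $g^{(\nu)}$ has a zero in $E_\nu$ by Rolle's theorem. For $\nu<r$,
this gives $\|g^{(\nu)}\|_{E_\nu}\le2d_\nu\|g^{(\nu+1)}\|_{E_{\nu+1}}$. For
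$\nu=r$, it gives
\[
\|g^{(r)}\|_{E_r}\le2\w_1(g^{(r)},d_r;J)\le cA\,\Omega(d_r,\rho),
\]
by Lemma~\ref{regular} and, if $k\ge2$, Marchaud's inequality. This proves
\eqref{simul}. Together with Theorem~\ref{point}(ii), it gives the upper
estimate of $\EE_n(x)$.

For the lower estimate, apply Lemma~\ref{lower} to $T=Y_x\cup\{x\}$ and
$y=x_0=x$, and multiply the resulting function by $c\psi((\cdot-x)/\rho)$. We
get $f\in H^\w$ that vanishes on $Y$ and satisfies $|f|\le\phi(\rho_n)$. Since
$d_j(x;T)=d_{j-1}$ for $j\ge1$, Theorem~\ref{point}(i) and \eqref{newton} give
\[
\EE_n(x)\ge c|f(x)|\ge c\,d_0\cdots d_{r-1}\int_{d_r/2}^{d_{m-1}}\frac{\w(u)}u
\prod_{j\ge r}\frac{d_j}{\max\{u,d_j\}}\,du .
\]
If $k=1$, the integral is at least $c\w(d_r)$. If $k\ge2$, it is at least
$\frac12d_r\int_{d_r/2}^{d_{r+1}}\w(u)u^{-2}du$, and it remains to note that
\[
\int_{d_{r+1}}^\rho\frac{\w(u)}{u^2}\,du\le\frac{\w(d_{r+1})}{\lambda^kd_{r+1}}
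\le c\int_{d_{r+1}/2}^{d_{r+1}}\frac{\w(u)}{u^2}\,du .\qedhere
\]
\end{proof}

\section{Negative theorems}\label{secneg}

\subsection{Proof of Theorem~\ref{neg}}

Let $\BB$ be the Banach space of entire functions of exponential type $\le1$
that are bounded on $\R$, with the norm $\|\cdot\|_\R$. Recall that a function
of type $\le b$ satisfies $|F(z)|\le\|F\|_\R e^{b|\operatorname{Im}z|}$ and
$\|F'\|_\R\le b\|F\|_\R$. We use the following theorem.

\begin{theorem}[Beurling \cite{B}]\label{beur}
Suppose that the distances between distinct points of $\Lambda\subset\R$ are
bounded away from zero, and that every bounded function on $\Lambda$ is the
restriction of a function from $\BB$. Then
\[
\lim_{L\to\infty}\ \sup_{a\in\R}\frac{\#(\Lambda\cap[a,a+L])}L<\frac1\pi .
\]
\end{theorem}

A reduction to this theorem by localization in the angular variable has been
used for simple nodes in a problem of Erd\H os; see \cite{Y} and the references
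there. Here we must also handle the weight $\phi(\rho_n)$ and the coalescing
nodes. All constants below depend only on $k$, $r$ and $K$.

\smallskip\noindent{\bf Step 1: a local bound.}
Let $C_n(Y,\w)\le K$. Then $s\le n+1$, since a nonzero multiple of $x^{n+1}$
lies in $H^\w$ and has no interpolant in $\Pi_n$ on $n+2$ nodes.
Lemma~\ref{Clow} with $q=m+1$ and \eqref{glow} give
$y_{j+m+1}-y_j\ge c\rho_n(y_j)$. By \eqref{metric}, there is
$B_0=B_0(k,r,K)\in\N$ such that an interval of $\Delta$-length $\le1$ contains
at most $B_0$ nodes.

\smallskip\noindent{\bf Step 2: a limit sequence.}
Suppose that the theorem is false. Then, for every $i\ge2$, there are $n$, $Y$
and $\w$, depending on $i$, with $C_n(Y,\w)\le K$ and $Y\notin\YY_n(1/i,i)$. Put
$\sigma_i:=(1-1/i)/\pi$. Some interval $[\alpha,\beta]\subset[0,\pi n]$ contains
more than $\sigma_i(\beta-\alpha)+i$ of the numbers $n\arccos y$, $y\in Y$. By
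Step 1, $\beta-\alpha\ge i/B_0-1$. Let
\[
D(t):=\#\{y\in Y:\ n\arccos y<t\}-\sigma_it,\qquad
\alpha':=\alpha+\sqrt i,\quad\beta':=\beta-\sqrt i .
\]
For large $i$, we have $\alpha'<\beta'$ and
$D(\beta')-D(\alpha')\ge i-2B_0(1+\sqrt i)\ge i/2$. The function $D$ is lower
semicontinuous, so it attains its minimum on $[\alpha',\beta']$ at a point
$t_i$. Let $\tau_{i,0}\le\tau_{i,1}\le\cdots$ be the nonnegative numbers among
$n\arccos y-t_i$. At least $i/2$ of them are less than $\beta'-t_i$. For
$j<i/2$, the inequality $D(t_i+\tau_{i,j})\ge D(t_i)$ gives
$\sigma_i\tau_{i,j}\le j$. Passing to a subsequence, we may assume that
$\tau_{i,j}\to\tau_j$ for every $j\ge0$. Then
\begin{equation}\label{tau}
0\le\tau_j\le\pi j,\qquad\tau_{j+B_0}-\tau_j\ge1 .
\end{equation}
Cut the sequence $(\tau_j)$ at all gaps of length $\ge1/B_0$. Each of the
resulting groups has at most $B_0$ terms and diameter less than $1$. Let $j^*$
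be the first index in the group of $j$, and define a bounded operator
$\mathsf D:\BB\to\ell^\infty$ by
\[
(\mathsf DF)_j:=[\tau_{j^*},\dots,\tau_j;F].
\]

\noindent{\bf Step 3: every $a\in\ell^\infty$ equals $\mathsf DF$ with
$\|F\|_\R\le c\|a\|_\infty$.}
Bounded subsets of $\BB$ are normal families, so it is enough to consider real
finitely supported $a$ with $\|a\|_\infty\le1$. Multiply the Newton polynomials
of the groups, with coefficients $a_j$, by cutoff functions with disjoint
supports, and add them. This gives a compactly supported $g\in C^\infty(\R)$
with $[\tau_{j^*},\dots,\tau_j;g]=a_j$ for all $j$, and
$\|g^{(\nu)}\|_\R\le c$ for $\nu\le m$.

Put $\theta_i:=t_i/n$, $\rho:=n^{-1}\sin\theta_i$ and
$\eta:=1/(n\sin\theta_i)$. Since $\sqrt i\le t_i\le\pi n-\sqrt i$, we have
$\eta\to0$ and $n\to\infty$ as $i\to\infty$. Hence
\[
\frac{\cos\theta_i-\cos(\theta_i+t/n)}\rho
=n\sin\frac tn+n\cot\theta_i\Big(1-\cos\frac tn\Big)\longrightarrow t
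\]
locally uniformly, together with all derivatives. So, for large $i$, the
function
\[
f_i(\cos\theta):=\phi(\rho)\,g(n\theta-t_i),\quad0\le\theta\le\pi,
\]
is smooth on $I$ and satisfies $\|f_i^{(\nu)}\|\le c\phi(\rho)\rho^{-\nu}$,
$\nu\le m$, with $c$ independent of $a$. It follows that
$\w_k(f_i^{(r)},t)\le c\w(\rho)\min\{1,(t/\rho)^k\}\le c\w(t)$. Therefore some
$P_i\in\Pi_n$ interpolates $f_i$ on $Y$ with $|f_i-P_i|\le c\phi(\rho_n)$.

The function $F_i(z):=P_i(\cos(\theta_i+z/n))/\phi(\rho)$ is entire of type
$\le1$. For real $t$ and large $i$, we have
$\rho_n(\cos(\theta_i+t/n))\le(2+\eta|t|)\rho$, and so
$|F_i(t)|\le c(2+\eta|t|)^m$. Thus $F_i(z)(\sin(\eta z)/(\eta z))^m$ has type
$\le1+m\eta$ and is bounded by $c$ on $\R$. Consequently, a subsequence of
$(F_i)$ converges locally uniformly to some $F\in\BB$ with $\|F\|_\R\le c$. For
fixed $j$ and large $i$, the interpolation conditions give
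\[
[\tau_{i,j^*},\dots,\tau_{i,j};F_i]=[\tau_{i,j^*},\dots,\tau_{i,j};g].
\]
In the limit, $(\mathsf DF)_j=a_j$.

\smallskip\noindent{\bf Step 4: separating the nodes.}
For $0<\delta<1/(2B_0)$, put $\tau_j':=\tau_j+(j-j^*)\delta/B_0$. These points
are at least $\delta/B_0$ apart. Define $\mathsf D'$ in the same way as
$\mathsf D$, with $\tau'_j$ in place of $\tau_j$. By the Hermite--Genocchi
formula and Bernstein's inequality, $\|\mathsf D'-\mathsf D\|\le\delta$. By
Step 3 and successive approximation, $\mathsf D'$ maps $\BB$ onto $\ell^\infty$
if $\delta$ is small enough. A bounded function on $\Lambda:=\{\tau_j'\}$ has
bounded divided differences on the groups, and so it is the restriction of a
function from $\BB$. But $0\le\tau'_j\le\pi j+1$ by \eqref{tau}, which
contradicts Theorem~\ref{beur}.\qed

\subsection{Proof of Theorem~\ref{main}}

Let $Y\in\YY_n(\e,B)$ satisfy \eqref{sep}, where we may assume that
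$\lambda\le1$, and let $f\in C^r$. If $f\in\Pi_{m-1}$, take $P=f$. Otherwise,
the Stechkin majorant $\w(t):=\sup_{v\ge1}v^{-k}\w_k(f^{(r)},vt)$ belongs to
$\Phi^k$ and satisfies
\[
\w_k(f^{(r)},t)\le\w(t)\le2^k\w_k(f^{(r)},t).
\]
By \eqref{gtriv} and \eqref{sepd}, $\Gamma_n(Y,\w)\le2(22/\lambda)^{B+7}$. So
Theorem~\ref{exact} gives the last assertion of the theorem, and (a) implies
(b). Clearly, (b) implies (c).

Assume (c). Taking $f(x)=x^{n+1}$, we see that $\#Y_n\le n+1$. Let $N_n(f)$ be
the infimum of $\|(f-P)\rho_n^{-r}\|$ over all $P\in\Pi_n$ that interpolate $f$
on $Y_n$. This is a seminorm on $C^r$, and it vanishes on $\Pi_{m-1}$. It is
continuous, because Hermite interpolation on $Y_n$ is a bounded operator on
$C^r$. By (c) and the Banach--Steinhaus theorem, $N_n(f)\le K\|f\|_{C^r}$ with
$K$ independent of $n$. Let $\w\equiv1$. By Whitney's inequality, every
$f\in H^\w$ is within distance $c$ of $\Pi_{m-1}$ in $C^r$. Hence
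$C_n(Y_n,\w)\le cK$ for all $n$. Theorem~\ref{neg} gives $Y_n\in\YY_n(\e,B)$
with fixed $\e$ and $B$. Then $\Gamma_n(Y_n,\w)$ is bounded by
Theorem~\ref{exact}, and \eqref{sep} follows from \eqref{gtriv}.\qed

\section{Applications}\label{secapp}

\subsection{The sharp threshold in Theorem~\ref{old}}

\begin{corollary}\label{fixed}
Let $0<\e<1$, and suppose that $y_{j+r+1}-y_j\ge\lambda>0$ for
$0\le j\le s-r-2$. If $f\in C^r$ and
\[
n\ge\max\Big\{s-1,\ k+r-1,\ \frac{\pi(r+1)}{(1-\e)\lambda}\Big\},
\]
then some $P\in\Pi_n$ interpolates $f$ on $Y$ and satisfies \eqref{class} and
\eqref{oldest} with constants depending only on $k$, $r$ and $\e$. For $\e=0$
this is false.
\end{corollary}

\begin{proof}
An interval with $\int_a^b(1-x^2)^{-1/2}dx=L$ has length $\le L$, so it contains
at most $(r+1)(L/\lambda+1)$ nodes. Hence $Y\in\YY_n(\e,r+1)$. Also
$\rho_n\le2/n\le\lambda$, so \eqref{sep} holds with the constant $1$. It remains
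to apply Theorems~\ref{main} and \ref{expl}.

For $\e=0$, let $\lambda=\pi(r+1)/n$, and let $Y_n$ consist of the integer
multiples of $\lambda$ in $[-1/2,1/2]$, each taken $r+1$ times. Then
$\#Y_n\le n+1$ for large $n$. The interval $[0,n^{-1/2}]$ contains at least
$\sqrt n/\pi$ nodes, while $\frac n\pi\arcsin n^{-1/2}=\sqrt n/\pi+o(1)$. So
condition (a) of Theorem~\ref{main} fails, and so does (b).
\end{proof}

\subsection{Sobolev and Lipschitz classes}

Let $\w(t)=t^\beta$, $0<\beta\le k$, and put $\alpha:=r+\beta$ and
$p:=\lceil\alpha\rceil$. For $\beta<k$, the class $H^\w$ corresponds to the
Lipschitz--Zygmund space $\operatorname{Lip}^*\alpha$, and for $\beta=k$ to the
Sobolev space $W^m$. The integrand in \eqref{gamma} is a constant multiple of
$u^{\alpha-\ell-1}$ on $[d_\ell,d_{\ell+1}]$, $\ell>r$, and of $u^{\beta-1}$ for
$u\le d_{r+1}$. Hence, with constants depending on $k$, $r$ and $\alpha$,
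\[
\gamma(y;Y)\sim\Big(\prod_{j>p}\frac\rho{d_j}\Big)\cdot
\begin{cases}
(\rho/d_p)^{p-\alpha},&\text{if }\alpha\notin\N,\\
\ln(2d_{p+1}/d_p),&\text{if }\alpha\in\N,\ \beta<k,\\
1,&\text{if }\beta=k .
\end{cases}
\]
Theorems~\ref{exact} and \ref{neg} and \eqref{sepd} now give the following
result.

\begin{corollary}
Let $\ell:=\lceil\alpha\rceil$ if $\beta<k$, and $\ell:=m+1$ if $\beta=k$. The
constants $C_n(Y_n,t^\beta)$ are bounded if and only if there are $\e$, $B$ and
$\lambda>0$ such that every $Y_n$ belongs to $\YY_n(\e,B)$ and satisfies
$y_{j+\ell}-y_j\ge\lambda\rho_n(y_j)$ for all $j$.
\end{corollary}

Finally, consider the Zygmund class: $k=2$, $\w(t)=t$ and $\alpha=r+1$. For
nodes satisfying \eqref{sep}, Theorem~\ref{expl} shows that the exact order of
the error at $x\notin Y$ is
\[
d_0\cdots d_r\,\ln\frac{2\rho_n(x)}{d_r}.
\]
Near a node $z$ of multiplicity $r+1$, this equals
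$|x-z|^\alpha\ln(2\rho_n(x)/|x-z|)$. It improves the estimate in
\cite[Section 6.2]{KLS}, where the logarithmic factor is $\ln(3/|x-z|)$.

\end{document}
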